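\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{jheppub}

\allowdisplaybreaks

\def\nn{\nonumber}
\def\braket#1{\langle #1 \rangle}
\def\bbraket#1{\langle\!\langle #1 \rangle\!\rangle}
\def\eqn#1{eq.~\eqref{#1}}
\def\eqns#1#2{eqs.~\eqref{#1} and~\eqref{#2}}
\def\Eqn#1{Eq.~\eqref{#1}}
\def\sec#1{section~{\ref{#1}}}
\def\app#1{appendix~{\ref{#1}}}
\def\shuffle{\mathbin{\sqcup\!\sqcup}}

\title{Noncommutative double copy for AdS and flat-space string integrals at any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The building blocks of tree-level string amplitudes in Anti-de Sitter (AdS) space are worldsheet integrals with polylogarithm insertions. They obey Kawai-Lewellen-Tye (KLT) relations with a noncommutative kernel, which are now known at any multiplicity. In this paper, we extend this double copy to worldsheets of any genus, with all punctures integrated at an arbitrary fixed complex structure. We prove a bilinear relation for twisted forms on configuration spaces of Riemann surfaces, in which left- and right-movers are integrated over mutually dual graphs. Every nonzero entry of its kernel is the monodromy of one explicit braid, so no matrix has to be inverted. For nonresonant monodromies of finite rank, we show that this kernel has minimal size and is the inverse intersection matrix. We then treat shifts of the loop momenta as part of the noncommutative monodromy. This gives a double copy for on-shell loop integrals with an arbitrary single-valued polylogarithm insertion, and in particular in flat space. At one loop, we reduce it to a bilinear form in planar cylinder integrals with a trigonometric kernel.}

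\begin{document}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The double copy between gauge theory and gravity~\cite{BCJ} goes back to Kawai, Lewellen and Tye (KLT)~\cite{KLT}, who wrote closed-string amplitudes on the sphere as bilinear forms in color-ordered open-string amplitudes:
\begin{equation}
{\cal A}^\text{closed} = \sum_{\beta,\gamma} A^\text{open}_\beta\,S_{\beta|\gamma}\,\tilde A^\text{open}_\gamma .
\label{eq:KLT}
\end{equation}
Mizera~\cite{Mizera} identified this as a twisted period relation~\cite{KitaYoshida,ChoMatsumoto,HanamuraYoshida}, in which the kernel is the inverse of a matrix of intersection numbers.
Our subject is the analogue of \eqn{eq:KLT} on worldsheets with handles.

The idea that we will use can be seen in the Virasoro-Shapiro integral.
With $dz\wedge d\bar z=-2i\,d^2z$, one has
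\begin{equation}
\int_{\mathbb C}\!d^2z\,|z|^{2s-2}|1-z|^{2t-2}
 = \frac{i}{2}\int_0^1\!z^{s-1}(1-z)^{t-1}dz
   \int_{z\in\frac12+i\mathbb R}\!\!\bar z^{s-1}(1-\bar z)^{t-1}d\bar z ,
\label{eq:VS}
\end{equation}
since the two integrals on the right equal $B(s,t)$ and $-2\pi i\,\Gamma(1{-}s{-}t)/[\Gamma(1{-}s)\Gamma(1{-}t)]$.
No trigonometric kernel appears here, because the two contours are edges of mutually dual graphs on the sphere.
Dual graphs exist on every surface.

\paragraph{String amplitudes in AdS}\!\!\!\!have a small-curvature expansion in which the flat-space integrands are multiplied by multiple polylogarithms, or by their single-valued versions for closed strings~\cite{AldayHansen,Veneziano}.
These functions are collected into noncommutative generating functions $L$ and ${\cal L}=L\,L^\vee$~\cite{Brown}.
Let $J$, $J^\vee$ and $I$ be the four-point integrals with insertions of $L$, $L^\vee$ and ${\cal L}$, the first two taken over $(0,1)$.
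Alday, Nocchi and Str\"omholm Sangar\'e~\cite{ANS} found that
\begin{equation}
I = \frac{i}{2}\,J\,\bigg(1+\frac{M_0}{1-M_0}+\frac{M_1}{1-M_1}\bigg)^{\!-1} J^\vee ,
\label{eq:AdS4}
\end{equation}
where $M_0$ and $M_1$ are the monodromies of $z^s(1-z)^tL(z)$ around $0$ and $1$.
Kakkad, Ochirov and Zhang~\cite{KOZ} introduced a noncommutative twisted de Rham theory and used it to obtain the bracket in \eqn{eq:AdS4} as an intersection number.
They left higher multiplicity and higher genus as open problems.
The first has since been solved: Nocchi, Pitombo, Str\"omholm Sangar\'e and Tao~\cite{NPST} derived the $n$-point kernel, and Tao and Zhang~\cite{TaoZhang} computed its inverse as an intersection matrix.
All of these results concern the sphere.

\paragraph{The double copy at higher genus}\!\!\!\!is less developed, even in flat space.
Twisted period relations are known for a single integrated puncture, at genus one~\cite{GhazouaniPirio,BPRR} and at any genus~\cite{PRR}.
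They hold at fixed loop momenta, which must be constrained so that the integrand is single-valued.
For several integrated punctures on the torus, there is Stieberger's one-loop relation~\cite{Stieberger1,Stieberger2} and its twisted-homology interpretation~\cite{MazloumiStieberger}.
The contour arguments of~\cite{Stieberger1,MazloumiStieberger} are made for rectangular tori, and the left- and right-moving positions remain coupled by a splitting function.

There are two obstacles to repeating the tree-level argument.
First, the product of the two chiral integrands is not single-valued at fixed loop momenta.
Second, momentum conservation forces some local monodromies to have eigenvalue~$1$ on shell.
Denominators like those in \eqn{eq:AdS4} then vanish, so the usual regularization of cycles is not available.

\paragraph{The main result}\!\!\!\!of this paper is a double copy that avoids both obstacles.
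It has three parts.
\begin{itemize}
\item In \sec{sec:DC} we prove the bilinear relation~\eqref{eq:Main} for any genus, any number of integrated punctures and noncommutative monodromy of possibly infinite rank.
The kernel is given in closed form by \eqn{eq:Product}.
For nonresonant monodromies of finite rank, it has minimal size and is the inverse intersection matrix.
\Eqn{eq:AdS4} is the simplest case.
\item In \sec{sec:Loops} we apply this to on-shell string integrals of any genus and multiplicity, with any single-valued polylogarithm inserted.
The outcome is \eqn{eq:LoopDC}, which holds under the condition~\eqref{eq:PoleCondition} on the poles of the integrand.
\item In \sec{sec:OneLoop} we express the torus integral through planar cylinder integrals alone, for any modulus and multiplicity, see \eqn{eq:CylinderKLT}.
\end{itemize}
To our knowledge, the last two statements are new even without insertions.
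All relations hold at fixed complex structure.
By higher-genus AdS building blocks we mean the direct generalization of the integrals of~\cite{ANS,NPST}; we do not derive them from a worldsheet theory in AdS.

Some of our tools have a long history.
Cycles made of ordered points on arcs, and bases dual to them, are standard in the homological theory of braid and quantum groups~\cite{FelderW,Bigelow,BigelowMartel}.
Blanchet, Palmer and Shaukat~\cite{BPS} used them on surfaces of positive genus with Heisenberg local systems, and loop momenta furnish a local system of this type.
For one puncture and trivial monodromy, our relation is the graph form of Riemann's bilinear identity, see e.g.~\cite{Mercat}.
The deformation in our proof is in the spirit of the contour rotation of~\cite{KLT} and the gradient flows of~\cite{HarveyLawson}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted de Rham theory on configuration spaces}
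\label{sec:deRham}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we define the pairings that enter the double copy.
Let $\Sigma$ be a compact Riemann surface of genus $g$ and $X\subset\Sigma$ a finite set of fixed points.
We integrate $m$ punctures over
\begin{equation}
{\cal M} := \big\{(z_1,\dots,z_m)\in(\Sigma\setminus X)^m \,\big|\, z_i\neq z_j \text{ for } i\neq j\big\} .
\end{equation}
Our running example is that of~\cite{KOZ}, where $g=0$, $m=1$ and $X=\{0,1,\infty\}$.

\subsection{Twisted forms}
\label{sec:Forms}

\paragraph{Local system.}
Left- and right-movers take values in Fr\'echet spaces $V$ and $V^\vee$.
Each deck transformation $c\in\pi_1({\cal M})$ of the universal cover acts on them by continuous invertible operators, written $v\mapsto vM_c$ and $\tilde v\mapsto M_c\tilde v$, with $M_{cc'}=M_{c'}M_c$.
We assume a continuous bilinear product from $V\times V^\vee$ to a third Fr\'echet space, such that
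\begin{equation}
(vM_c)\,\tilde v = v\,(M_c\tilde v) .
\label{eq:Balanced}
\end{equation}
In the running example, all three spaces are the ring of formal series in two noncommuting letters $e_0$ and $e_1$, and \eqn{eq:Balanced} is associativity.
We allow more general spaces in order to accommodate loop momenta.

\paragraph{Forms and dual forms.}
A twisted form $\Phi$ and a dual twisted form $\Psi$ are smooth forms on the universal cover, with values in $V$ and $V^\vee$, which obey
\begin{equation}
c^*\Phi = \Phi\,M_c , \qquad\quad c^*\Psi = M_c^{-1}\Psi .
\label{eq:Twisted}
\end{equation}
By \eqn{eq:Balanced}, the product $\Phi\wedge\Psi$ is single-valued.
In the notation of~\cite{KOZ}, $\Phi=\omega\,{\cal I}$ and $\Psi={\cal I}^\vee\psi$.
Since we keep the multivalued factors ${\cal I}$ and ${\cal I}^\vee$ inside the forms, both twisted differentials are simply~$d$.

\subsection{Regularized pairings}
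\label{sec:Pairings}

\paragraph{Boundary behavior.}
The Fulton-MacPherson construction~\cite{FM} embeds ${\cal M}$ into a compact complex manifold $\overline{\cal M}$, as the complement of a normal-crossing divisor ${\cal D}$.
The components ${\cal D}_K$ are labeled by \emph{clusters} $K$ of at least two colliding points, at most one of which belongs to $X$.
If $u_K=0$ is a local equation of ${\cal D}_K$, then the separation of two nearby points $i$ and $j$ is a unit times $\prod_{K\ni i,j}u_K$.
The form $d^mz$ vanishes to order $|K|-2$ along~${\cal D}_K$.

Near a point of ${\cal D}$, we expand forms in the \emph{logarithmic coordinates} $\log|u_K|$ and $\arg u_K$, completed by ordinary coordinates in the remaining directions.
Given real numbers $a_K$, we say that a form has \emph{order} $a$ if its components and all their derivatives in these coordinates are $O(\prod_K|u_K|^{a_K})$, in each seminorm and for bounded $\arg u_K$.
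For holomorphic forms, the bounds on the derivatives follow from Cauchy's estimates.

Let $M_K$ be the monodromy around ${\cal D}_K$.
We call a form \emph{admissible} if it has an order $a$ such that, for every cluster $K$,
\begin{equation}
M_K-1 \text{ is invertible} \qquad\text{or}\qquad a_K>0 .
\label{eq:Admissible}
\end{equation}
The first option is the usual nonresonance condition.
The second allows a resonance wherever the integrals converge.

\paragraph{Regularization.}
We show in \app{app:Reg} that every closed admissible form can be written as
\begin{equation}
\Phi = \Phi_{\rm reg} + d\zeta ,
\label{eq:Reg}
\end{equation}
where $\Phi_{\rm reg}$ has compact support in ${\cal M}$ and $\zeta$ has the same order as $\Phi$.
Moreover, $\Phi_{\rm reg}$ is unique up to the differential of a compactly supported form.
The same holds for dual forms.

\paragraph{Periods and cocycle pairing.}
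Let $C$ be an oriented contractible $m$-dimensional submanifold without boundary that is closed as a subset of ${\cal M}$, together with a chosen sheet of the universal cover above it.
For closed admissible $m$-forms we define
\begin{equation}
\braket{\Phi,C} := \int_C\!\Phi_{\rm reg} , \quad~
\braket{C,\Psi} := \int_C\!\Psi_{\rm reg} , \quad~
\bbraket{\Phi,\Psi} := (-1)^{\frac{m(m-1)}2}\!\int_{\cal M}\!\Phi_{\rm reg}\wedge\Psi_{\rm reg} .
\label{eq:Pairings}
\end{equation}
These are well defined by Stokes' theorem.
As shown in \app{app:Reg}, they equal the unregularized integrals whenever those converge by power counting, and they depend holomorphically on the kinematics.
They therefore implement the usual analytic continuation of string integrals.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Double copy from dual graphs}
\label{sec:DC}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

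In this section, we express the cocycle pairing through periods without inverting any matrix.
We then make contact with intersection numbers.

\subsection{Twisted cycles and kernel}
\label{sec:Kernel}

\paragraph{Dual graphs.}
Let $\Gamma\subset\Sigma$ be a graph with $r\geq1$ edges whose complement is a union of open discs, and let $\Gamma^\vee$ be its dual.
We require that $X$ be the union of their vertex sets $X_{\rm L}$ and $X_{\rm R}$.
If there are too few fixed punctures, auxiliary points are added to $X$, see \sec{sec:BB}.

Each edge $e$ of $\Gamma$ crosses one edge $e^\vee$ of $\Gamma^\vee$.
The four triangles of the barycentric subdivision that meet at the crossing form a rhombus
\begin{equation}
Q_e = \big\{(x,y) \,\big|\, |x|+|y|\leq1\big\} .
\end{equation}
We choose these coordinates to be positively oriented, with $e$ along the $x$-axis and $e^\vee$ along the $y$-axis.
The surface is obtained by gluing the sides of the rhombi linearly in pairs.
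We take the edges of both graphs to be real-analytic and the coordinates to be smooth on each triangle away from $X$.

\paragraph{Cycles.}
An \emph{ordering} $\beta$ distributes the labels $1,\dots,m$ among the edges and orders the labels on each edge.
Inserting the labels one at a time, we count
\begin{equation}
N = r(r+1)\cdots(r+m-1)
\label{eq:N}
\end{equation}
orderings.
Let $C_\beta$ be the set of configurations with the punctures on the open edges of $\Gamma$ in the ordering $\beta$, oriented by $dx_1\wedge\dots\wedge dx_m$.
Let $C^\vee_\gamma$ be its counterpart on $\Gamma^\vee$, oriented by $dy_1\wedge\dots\wedge dy_m$.
These are products of open simplices, and we fix a sheet above each of them.

\paragraph{Kernel.}
We set $S_{\beta|\gamma}:=0$ unless $\beta$ and $\gamma$ assign every label to the same rhombus.
If they do, we pick small numbers $x_i$ in the ordering $\beta$ and $y_i$ in the ordering $\gamma$, and move all punctures simultaneously along
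\begin{equation}
p_{\beta|\gamma}: \qquad (x_i,0) ~\to~ (x_i,y_i) ~\to~ (0,y_i) .
\label{eq:Path}
\end{equation}
No two punctures collide on the way.
The lift of this path that starts on the chosen sheet of $C_\beta$ ends on the image of the chosen sheet of $C_\gamma^\vee$ under a deck transformation $c$.
We define
\begin{equation}
S_{\beta|\gamma} := M_c^{-1} .
\label{eq:KernelDef}
\end{equation}

To write this in closed form, choose the sheets of the dual cycles so that $S_{\gamma|\gamma}=1$.
Then $S_{\beta|\gamma}$ is the transport of $\Psi$ along $p_{\beta|\gamma}$ followed by the reverse of $p_{\gamma|\gamma}$.
This path is homotopic to
$(x_i,0)\to(x_i,y_i)\to(y_i,y_i)\to(y_i,0)$.
It exchanges a pair of punctures once, clockwise, if $\beta$ and $\gamma$ order the pair differently, and does not exchange it otherwise.
It is thus the braid given by a reduced word for the permutation from $\beta$ to $\gamma$.

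Consider a diagonal block of $S$, with $m_e$ given labels on each edge $e$.
Let $T_{e,k}$ be the matrix of transports for the clockwise exchange of the punctures in positions $k$ and $k+1$ on~$e$.
It has one nonzero entry in each row.
Every permutation is obtained exactly once by inserting the second, third and later punctures among the preceding ones, and this procedure gives a reduced word.
Hence the block is
\begin{equation}
S = \prod_e\prod_{k=1}^{m_e-1}\big(1+T_{e,k}+T_{e,k}T_{e,k-1}+\dots+T_{e,k}T_{e,k-1}\cdots T_{e,1}\big) ,
\label{eq:Product}
\end{equation}
where $k$ increases from left to right and the factors for different edges commute.
For the Koba-Nielsen factor on the sphere, rephased to be real in each ordering, an exchange of $i$ and $j$ gives the familiar phase $e^{i\pi s_{ij}}$ of~\cite{KLT}.

\subsection{Noncommutative bilinear relation}
\label{sec:Proof}

We now prove that any two closed admissible $m$-forms satisfy
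\begin{equation}
\boxed{~\bbraket{\Phi,\Psi} = \sum_{\beta,\gamma}\braket{\Phi,C_\beta}\,S_{\beta|\gamma}\,\braket{C^\vee_\gamma,\Psi} .~}
\label{eq:Main}
\end{equation}
By \eqn{eq:Pairings}, we may assume that both forms have compact support.
They then vanish whenever two punctures, or a puncture and a point of $X$, are closer than some fixed distance.
We will push the arguments of $\Phi$ onto $\Gamma$ and those of $\Psi$ onto $\Gamma^\vee$.

\paragraph{Deformation.}
On each rhombus, we introduce
\begin{equation}
\xi := \frac{x}{1-|y|} , \quad \eta := \frac{y}{1-|x|}
\qquad\Leftrightarrow\qquad
x = \frac{\xi(1-|\eta|)}{1-|\xi\eta|} , \quad y = \frac{\eta(1-|\xi|)}{1-|\xi\eta|} .
\label{eq:XiEta}
\end{equation}
This is an orientation-preserving homeomorphism from the open rhombus to the square $(-1,1)^2$, and a diffeomorphism on each quadrant.
For $0\leq t\leq1$, we set
\begin{equation}
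f_t(x,y) := (1-t)(x,y)+t\,(\xi,0) , \qquad
f^\vee_t(x,y) := (1-t)(x,y)+t\,(0,\eta) .
\end{equation}
On a side of a rhombus we have $\xi=\pm1$, so $f_t$ slides the side linearly towards its endpoint in $X_{\rm L}$.
This is compatible with the gluing, and $f_t$ is therefore continuous on $\Sigma\setminus X_{\rm R}$.
It preserves $\xi$ and multiplies $y$ by $1-t$.
Hence it fixes $\Gamma$ and is injective for $t<1$.
The same statements hold for $f_t^\vee$ with the two graphs interchanged.

Applying these maps to all punctures gives two homotopies $f,f^\vee:[0,1)\times{\cal M}\to{\cal M}$.
We lift them to the universal cover, starting from the identity at $t=0$.
The lifts commute with deck transformations, so by \eqn{eq:Twisted} the $2m$-form
\begin{equation}
\Theta := f^*\Phi\wedge f^{\vee*}\Psi
\end{equation}
is single-valued.
It extends to $t=1$.
Indeed, if $f_1(z)\in{\cal M}$, the lift of $f$ extends to a neighborhood of $(1,z)$, and otherwise $f^*\Phi$ vanishes in such a neighborhood.
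The same is true for $f^\vee$.

\paragraph{Absence of boundary terms.}
The form $\Theta$ has compact support in $[0,1]\times{\cal M}$, as we see by considering three cases.
\begin{itemize}
\item If $z_i$ is close to a point of $X_{\rm L}$, then so is $f_t(z_i)$ for all $t$, and $f^*\Phi=0$.
\item If $z_i$ is close to a point of $X_{\rm R}$, then so is $f^\vee_t(z_i)$ for all $t$, and $f^{\vee*}\Psi=0$.
\item Otherwise all punctures lie in a compact subset of $\Sigma\setminus X$, on which $f_t$ is uniformly continuous, uniformly in $t$.
If $z_i$ and $z_j$ are close, then so are their images, and $f^*\Phi=0$.
\end{itemize}
Furthermore, $\Theta$ is smooth and closed on $[0,1]$ times any product of triangles, and its restrictions to common faces agree.
We apply Stokes' theorem to each such product and add the results.
The inner faces cancel, which leaves
\begin{equation}
\int_{\cal M}\!\Phi\wedge\Psi = \int_{\cal M}\!f_1^*\Phi\wedge f_1^{\vee*}\Psi .
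\label{eq:Deformed}
\end{equation}

\paragraph{Factorization.}
Assign each puncture to an open rhombus and use the coordinates~\eqref{eq:XiEta}.
Locally, $f_1^*\Phi$ depends only on the $\xi_i$, and $f_1^{\vee*}\Psi$ only on the $\eta_i$.
The integrand vanishes near the walls where two punctures in the same rhombus have equal $\xi$ or equal $\eta$.
These walls cut the domain into convex chambers, which are precisely the products $C_\beta\times C_\gamma^\vee$ with $\beta$ and $\gamma$ assigning the labels to the same rhombi.

It remains to identify the branches.
Lift a chamber so that $f_1$ maps it to the chosen sheet of $C_\beta$.
Then $f_1^\vee$ maps it to the sheet reached by following $f_t(z)$ from $t=1$ to $0$, and then $f_t^\vee(z)$ from $t=0$ to $1$.
This sheet does not depend on the point $z$ of the chamber, so we may rescale all $(\xi_i,\eta_i)$ by a small $\epsilon$.
The path then differs from $p_{\beta|\gamma}$ by $O(\epsilon^2)$, while punctures in the same rhombus stay at distances of order $\epsilon$.
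The two paths are therefore homotopic, and the branch of $\Psi$ is $S_{\beta|\gamma}$ times the chosen one.

Finally, reordering $\prod_i d\xi_i\wedge d\eta_i$ into $d^m\xi\wedge d^m\eta$ gives the sign included in \eqn{eq:Pairings}.
By Fubini's theorem, each chamber in \eqn{eq:Deformed} contributes one term of \eqn{eq:Main}, which completes the proof.

\subsection{Intersection numbers}
\label{sec:Intersections}

Let us compare \eqn{eq:Main} with the twisted period relations of~\cite{KOZ,TaoZhang}.
In this subsection only, we assume that $V=V^\vee={\cal R}$ is a finite-dimensional algebra containing the $M_c$, and that every $M_K-1$ is invertible.
Rings of formal series are covered by truncating at an arbitrary degree.

\paragraph{Minimal bases.}
Under these assumptions, the argument of \app{app:Reg} needs no growth condition and shows that $H^p_{\rm c}({\cal M},{\cal R})\cong H^p({\cal M},{\cal R})$.
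The manifold ${\cal M}$ is the complement of a divisor in the smooth affine variety $(\Sigma\setminus X)^m$, so it is affine.
Hence $H^p=0$ for $p>m$, and by Poincar\'e duality $H^p_{\rm c}=0$ for $p<m$.
Only $H^m$ survives.
Euler's formula gives $\chi(\Sigma\setminus X)=-r$, and adding the punctures one at a time gives $\chi({\cal M})=(-1)^mN$.
Therefore
\begin{equation}
\dim_{\mathbb C}H^m({\cal M},{\cal R}) = N\dim_{\mathbb C}{\cal R} .
\label{eq:Dimension}
\end{equation}

Now apply \eqn{eq:Main} with the linear dual ${\cal R}^*$ in place of $V^\vee$.
Its left-hand side is then the nondegenerate Poincar\'e pairing.
So a class with period vector $P_\beta=\braket{\Phi,C_\beta}$ must vanish if $PS=0$.
In other words, the composition
\begin{equation}
H^m({\cal M},{\cal R}) ~\xrightarrow{~\text{periods}~}~ {\cal R}^N ~\xrightarrow{~S~}~ {\cal R}^N
\end{equation}
is injective.
By \eqn{eq:Dimension}, both arrows are bijective.
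The cohomology is thus a free ${\cal R}$-module of rank $N$, the $C_\beta$ form a basis of cycles, and $S$ is invertible.
The same argument applies to the dual system.
For bases of cocycles, with period matrices $P$, $\widetilde P$ and cocycle matrix $F$, \eqn{eq:Main} reads $F=PS\widetilde P$.
The intersection matrix, defined as in~\cite{KOZ}, is then
\begin{equation}
\widetilde P F^{-1}P = S^{-1} .
\end{equation}

\paragraph{Recursion.}
By \eqn{eq:Product}, it is enough to invert the factor for one edge with $k\geq2$ punctures, which we again call $S$.
We use an inclusion-exclusion identity familiar from~\cite{BozejkoSpeicher}.
For $U\subseteq\{1,\dots,k-1\}$, let $S_U$ be the part of $S$ that comes from permutations generated by the exchanges in $U$.
Coset decomposition shows that $S_U$ is a left factor of $S$, and so is invertible.
The other factor $S_U^{-1}S$ is the sum over permutations with no reduced word starting in $U$.
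In the alternating sum over $U$ only the longest permutation survives, whose braid is the half twist $\Delta$.
Solving $\sum_U(-1)^{|U|}S_U^{-1}=\Delta S^{-1}$ for $S^{-1}$ gives
\begin{equation}
S^{-1} = \frac{1}{\Delta+(-1)^k}\sum_{U\subsetneq\{1,\dots,k-1\}}\!\!(-1)^{|U|}S_U^{-1} .
\label{eq:InverseRecursion}
\end{equation}
The denominator is invertible, because $\Delta^2$ is diagonal and its entries are monodromies around the cluster of all $k$ punctures.
Each $S_U$ is a product of kernels with fewer punctures, so \eqn{eq:InverseRecursion} determines the intersection matrix at any genus.

\paragraph{Four points on the sphere.}
Take $\Gamma=[0,1]$ and $\Gamma^\vee=\frac12+i\mathbb R$, oriented upwards.
Then $r=1$, and $N=(n-3)!$ for $n$ external states.
In the running example $S=1$, so $I=\frac i2J\,J_\uparrow^\vee$, where $J^\vee_\uparrow$ is the period of $\Psi$ along $\Gamma^\vee$.

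Let $J_-^\vee$, $J^\vee$ and $J_+^\vee$ be the periods along $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, with the branch continued through the upper half-plane.
They sum to zero.
Folding $\Gamma^\vee$ to the left or to the right gives
\begin{equation}
J^\vee_\uparrow = (M_0-1)\,J^\vee_- = (1-M_1^{-1})\,J^\vee_+
\qquad\Rightarrow\qquad
J^\vee = \bigg(\frac1{1-M_0}+\frac{M_1}{1-M_1}\bigg)J^\vee_\uparrow .
\end{equation}
The bracket equals the one in \eqn{eq:AdS4}, so we recover the result of~\cite{ANS,KOZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{AdS double copy at any genus}
\label{sec:Loops}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that loop-level string integrands fit into the framework of \sec{sec:deRham}.
We take $g\geq1$ and $n$ momenta $k_j\in\mathbb C^D$ with $k_j^2=0$ and $\sum_jk_j=0$.
We set $\alpha'=2$ and write $s_{ij}=k_i\cdot k_j$, $k_K=\sum_{j\in K}k_j$ and $s_K=k_K^2/2$.
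At genus one we fix $z_n=0$, so that $m=n-1$.
At higher genus $m=n$.

\subsection{Loop momenta and local system}
\label{sec:LoopMomenta}

Let $\nu_I$ be the normalized Abelian integrals for a homology basis $\mathfrak A_I,\mathfrak B_I$, with period matrix $\Omega_{IJ}$ and prime form $E$.
The chiral Koba-Nielsen factor~\cite{DHokerPhong} is
\begin{equation}
{\cal J}(\ell;z) := \exp\Big(i\pi\,\Omega_{IJ}\,\ell^I\!\cdot\ell^J+2\pi i\sum_j\ell^I\!\cdot k_j\,\nu_I(z_j)\Big)\prod_{i<j}E(z_i,z_j)^{s_{ij}} .
\label{eq:KN}
\end{equation}
Its dual ${\cal J}^\vee$ is obtained by conjugating everything except $\ell^I$ and $k_j$.
The Gaussian integral over real loop momenta gives the closed-string Koba-Nielsen factor,
\begin{equation}
\int\!d^{gD}\ell\;{\cal J}{\cal J}^\vee = \det(2\,{\rm Im}\,\Omega)^{-D/2}\exp\Big({-}\sum_{i<j}s_{ij}\,G(z_i,z_j)\Big) ,
\end{equation}
where $G$ is the string Green function.

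Moving $z_j$ around $\mathfrak A_I$ multiplies ${\cal J}$ by $e^{2\pi i\ell^I\cdot k_j}$, and moving it around $\mathfrak B_I$ shifts $\ell^I\to\ell^I+k_j$.
Both statements hold up to constant phases from the branches of the prime forms.
A general loop $c$ thus acts on ${\cal J}$ and ${\cal J}^\vee$ by the operators
\begin{equation}
(v\,M^{\cal J}_c)(\ell) = e^{i\pi\phi+2\pi i\ell^I\cdot p_I}\,v(\ell+q) , \qquad
\big((M^{\cal J}_c)^{-1}\tilde v\big)(\ell) = e^{-i\pi\phi-2\pi i\ell^I\cdot p_I}\,\tilde v(\ell+q) .
\label{eq:Heisenberg}
\end{equation}
Here $\phi$ is an integer combination of the $s_{ij}$, while $p_I$ and $q^I$ are integer combinations of the~$k_j$.
Shifts and phases do not commute, so the local system is noncommutative already in flat space.

We let these operators act on the Fr\'echet space ${\cal G}$ of entire functions of $\ell$ that decay faster than any exponential, uniformly for bounded ${\rm Im}\,\ell$.
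It contains ${\cal J}$ and ${\cal J}^\vee$, because ${\rm Im}\,\Omega>0$.
It is stable under complex shifts and under multiplication by polynomials and by the exponentials in \eqn{eq:Heisenberg}.
As the product of $v$ and $\tilde v$ we take $\int\!d^{gD}\ell\,v(\ell)\tilde v(\ell)$.
Cauchy's theorem makes this integral invariant under $\ell\to\ell+q$, which is the condition~\eqref{eq:Balanced}.
No constraint on the loop momenta is needed.

The external states enter through a chiral correlator $\omega(\ell;z)\,d^mz$.
We take it to be polynomial in $\ell$ and meromorphic in the punctures, with poles only where they collide.
It has the standard homology invariance~\cite{DHokerPhong,DMPS}
\begin{equation}
\omega(\ell;z_j+\mathfrak A_I) = \omega(\ell;z_j) , \qquad\quad
\omega(\ell;z_j+\mathfrak B_I) = \omega(\ell;z_j)\big|_{\ell^I\to\ell^I+k_j} ,
\label{eq:HomologyInvariance}
\end{equation}
so that $\omega{\cal J}$ has the same monodromy as ${\cal J}$.
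The right-moving correlator $\psi(\ell;\bar z)\,d^m\bar z$ has the conjugate properties and is otherwise independent of $\omega$.

\subsection{Generating function and its dual}
\label{sec:Polylogs}

\paragraph{Polylogarithms.}
We use the following results of Enriquez~\cite{Enriquez}, see also~\cite{CEE} for genus one.
Let ${\cal R}$ be the degree completion of the enveloping algebra of the Lie algebra $\mathfrak t_{g,n}$, which is generated by letters $a_j^I$ and $b_{jI}$.
There is a meromorphic flat connection in $n$ variables, with logarithmic poles on the diagonals, whose solution $L=1+\dots\in{\cal R}$ has two properties.
\begin{itemize}
\item It obeys $c^*L=\mu_c\,L\,M^L_c$ with constant $M_c^L$.
The homomorphism $\mu$ factors through $\pi_1(\Sigma)^n$.
It equals $1$ when $z_j$ goes around $\mathfrak A_I$, and $e^{-2\pi ib_{jI}}$ when $z_j$ goes around~$\mathfrak B_I$.
\item The map $c\mapsto(M^L_c)^{-1}$ extends to an isomorphism onto ${\cal R}$ from the complex group algebra of the pure braid group of $\Sigma$, completed with respect to its augmentation ideal.
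\end{itemize}
The coefficients of $L$ are iterated integrals of logarithmic forms, so they grow at most like powers of $\log|u_K|$.

\paragraph{Duality.}
The map $\sum_c\lambda_c\,c\mapsto\sum_c\bar\lambda_c\,c^{-1}$ preserves all powers of the augmentation ideal.
Hence there is a unique continuous antilinear map $\vee$ on ${\cal R}$ that reverses products and satisfies
\begin{equation}
(M^L_c)^\vee = (M^L_c)^{-1} \qquad\Rightarrow\qquad c^*L^\vee = (M_c^L)^{-1}L^\vee\mu_c^\vee .
\label{eq:Vee}
\end{equation}
In the running example, this condition gives $e_0^\vee=e_0$ and Brown's equation~\cite{Brown} for $e_1^\vee=e_1'$.
It therefore generalizes the combination of conjugation, word reversal and change of generators used in~\cite{KOZ}.

The factors $\mu_c$ have no counterpart on the sphere.
To remove them, let ${\cal B}:=\sum_{j,I}b_{jI}{\cal R}$.
This right ideal contains every $\mu_c-1$, and the left ideal ${\cal B}^\vee$ contains every $\mu_c^\vee-1$.
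From now on we take
\begin{equation}
L\in{\cal R}/{\cal B} , \qquad L^\vee\in{\cal R}/{\cal B}^\vee , \qquad
{\cal L} := L\,L^\vee\in{\cal R}/({\cal B}+{\cal B}^\vee) .
\label{eq:SV}
\end{equation}
Then $L$ and $L^\vee$ transform as in \eqn{eq:Twisted}, and ${\cal L}$ is single-valued.
We prove in \app{app:Complete} that the coefficients of ${\cal L}$ are exactly the single-valued finite sums of products of polylogarithms and their conjugates.
Other constructions of single-valued objects at higher genus can be found in~\cite{BBM,DHokerSchlotterer}; the first of these also starts from Enriquez' connection, in one variable.

\subsection{Building-block double copy}
\label{sec:BB}

Let $V$ and $V^\vee$ consist of series in ${\cal R}/{\cal B}$ and ${\cal R}/{\cal B}^\vee$ with coefficients in ${\cal G}$, and set
\begin{equation}
M_c := M_c^{\cal J}\otimes M_c^L , \qquad
\Phi := \omega\,{\cal J}L\,d^mz , \qquad
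\Psi := {\cal J}^\vee L^\vee\psi\,d^m\bar z .
\end{equation}
Both forms are closed, since they are (anti)holomorphic of top degree.

\paragraph{Admissibility.}
The monodromy around a cluster is $M_K=e^{2\pi is_K}(1+\dots)$, where the omitted terms have positive degree in ${\cal R}$.
So $M_K-1$ is invertible if $s_K\notin\mathbb Z$.
Let $p_K$ bound the pole orders of $\omega$ and $\psi$ along ${\cal D}_K$.
Then $\Phi$ and $\Psi$ have order $a$ for any $a_K<{\rm Re}\,s_K+|K|-1-p_K$.
They are thus admissible if every set $K$ of at least two external states satisfies
\begin{equation}
s_K\notin\mathbb Z \qquad\text{or}\qquad s_K+|K|-1>p_K .
\label{eq:PoleCondition}
\end{equation}

Auxiliary points in $X$ impose no further condition.
Adding one to a cluster raises $|K|$, preserves $s_K$ and does not raise the pole order.
A cluster of one puncture and one auxiliary point has $s_K=p_K=0$ and $|K|=2$.
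The closed-string integral does not depend on these points either, see \app{app:Reg}.

For generic momenta and $n\geq4$, the only integer $s_K$ are those with $|K|\geq n-1$, which vanish identically.
\Eqn{eq:PoleCondition} then asks that $p_K\leq|K|-2$ for these clusters.
This is convergence by power counting at the degenerations that describe tadpoles and corrections to external legs.

\paragraph{Double copy.}
We define the closed and open building blocks by the regularized integrals
\begin{equation}
I_{g,n} := \int_{\cal M}\!d^{2m}z\!\int\!d^{gD}\ell\;\omega\,\psi\,{\cal J}{\cal J}^\vee{\cal L} , \qquad
J_\beta(\ell) := \int_{C_\beta}\!\Phi , \qquad
J^\vee_\gamma(\ell) := \int_{C^\vee_\gamma}\!\Psi .
\end{equation}
Since $\bbraket{\Phi,\Psi}=(-2i)^mI_{g,n}$, \eqn{eq:Main} shows that, under the condition~\eqref{eq:PoleCondition},
\begin{equation}
\boxed{~I_{g,n} = \Big(\frac i2\Big)^{\!m}\!\int\!d^{gD}\ell\,\sum_{\beta,\gamma}J_\beta(\ell)\,\big(S_{\beta|\gamma}J^\vee_\gamma\big)(\ell) .~}
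\label{eq:LoopDC}
\end{equation}
Each nonzero entry of the kernel is the product of a phase, a shift of the loop momenta and a monodromy of $L$.
It is independent of the correlators and of the puncture positions.
For any single coefficient of ${\cal L}$, only finitely many coefficients of $J_\beta$ and $J^\vee_\gamma$ contribute.

For $g\geq2$, we may take $\Gamma$ to consist of the $2g$ canonical loops through an auxiliary point, which gives $N=(2g+n-1)!/(2g-1)!$ cycles on each side.
The degree-zero part of \eqn{eq:LoopDC} is a flat-space relation.
For example, the four-graviton correlators of the type II string are holomorphic at one and two loops~\cite{GreenSchwarz,TwoLoop}.
So \eqn{eq:PoleCondition} holds for generic momenta, and at two loops the integral over all four punctures factorizes into periods over $840$ cycles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Double copy at one loop}
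\label{sec:OneLoop}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The cycles in \eqn{eq:LoopDC} have punctures on both $\mathfrak A$- and $\mathfrak B$-cycles.
In this section, we make the formula explicit on the torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and then eliminate the $\mathfrak B$-cycle.
We first set $L=1$ and restore the polylogarithms at the end.

\subsection{Cycles on the parallelogram}
\label{sec:Parallelogram}

\paragraph{Branches.}
Let $\Pi:=[0,1]+[0,1]\tau$.
We call the directions of $1$ and $\tau$ horizontal and vertical.
The union of the strips $\Pi_{\rm h}:=\mathbb R+[0,1]\tau$ and $\Pi_{\rm v}:=[0,1]+\mathbb R\tau$ has a simply connected interior without zeros of $\theta_1$.
We fix a branch $\lambda(z):=\log\theta_1(z)$ there and extend it continuously to the boundary, away from lattice points.
It obeys
\begin{subequations}
\label{eq:Lambda}
\begin{align}
\lambda(-z) &= \lambda(z)+i\pi , & z&\in\Pi-\tau , \label{eq:LambdaA}\\
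\lambda(z+1) &= \lambda(z)-i\pi , & z&\in\Pi_{\rm h} , \label{eq:LambdaB}\\
\lambda(1-z) &= \lambda(z) , & z&\in\Pi_{\rm v} , \label{eq:LambdaC}\\
\lambda(\tau-z) &= \lambda(z)-i\pi\tau+2\pi iz , & z&\in\Pi_{\rm h} . \label{eq:LambdaD}
\end{align}
\end{subequations}
The transformation laws of $\theta_1$ give these identities up to constants.
The constants are fixed at $z\to0$, $z=-1/2$, $z=1/2$ and $z=\tau/2$, respectively.

For a word $w$ that orders the labels $1,\dots,n-1$, write $j\prec i$ if $j$ precedes $i$ in $nw$, and set
\begin{equation}
{\cal J}_w := \exp\Big(i\pi\tau\ell^2+2\pi i\sum_j\ell\cdot k_j\,z_j+\sum_{j\prec i}s_{ij}\,\lambda(z_i-z_j)\Big) .
\end{equation}
This is a branch of ${\cal J}$ up to a constant phase, which cancels in ${\cal J}_w{\cal J}^\vee_w$.

For three words whose concatenation is $w=\alpha\rho\beta$, let $Y(\alpha|\rho|\beta)$ be the regularized integral of $\omega{\cal J}_w\,d^mz$ over the following domain.
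The punctures in $\alpha$ lie on the bottom side of $\Pi$ and those in $\beta$ on the top side, in both cases ordered and oriented from left to right.
Each puncture in $\rho$ runs independently over the left side, from $0$ to $\tau$.
The order of $\rho$ only selects the branch.
The integrals $Y^\vee$ are defined in the same way with $\psi{\cal J}_w^\vee$.
In particular,
\begin{equation}
Z_w(\ell) := Y(w|\emptyset|\emptyset) = \int_{0<z_{w_1}<\dots<z_{w_m}<1}\!\!\!d^mz\;\omega\,{\cal J}_w .
\end{equation}
For imaginary $\tau$, this is the planar cylinder integral at fixed modulus and loop momentum, with the usual rescaling of $\alpha'$ between open and closed strings.
For other $\tau$ it is the analytic continuation of that integral.

\paragraph{Bilinear relation.}
We regularize $\Phi$ and $\Psi$ with $X=\{0\}$, so that they vanish when any puncture enters a small disc around the origin.
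Let $\Gamma$ consist of the bottom and left sides of $\Pi$, and let $\Gamma^\vee:=\Gamma-\delta(1+\tau)$.
For small $\delta>0$ the dual vertex lies inside the disc, so \eqn{eq:Main} applies to the regularized forms.

The graphs cross at $1-\delta$ and $(1-\delta)\tau$.
Consider the middle configuration of the path~\eqref{eq:Path}, and let $\sigma$ and $\rho$ list the punctures near these two crossings from left to right.
At this configuration we can use the matched branches ${\cal J}_{\sigma\rho}$ and ${\cal J}^\vee_{\sigma\rho}$, whatever the vertical orders are.
The vertical order of $\rho$ enters only the left-moving period, and summing over it gives $Y(\sigma|\rho|\emptyset)$.
The vertical order of $\sigma$ enters only the right-moving period, and we sum over it as well.

Next we translate $\Gamma^\vee$ by $\delta(1+\tau)$.
The periods do not change, because the vertex stays inside the disc.
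The right-movers in $\sigma$ now run up the right side of $\Pi$.
Those in $\rho$ run along the top side from right to left, which gives the sign $(-1)^{|\rho|}$.
By \eqn{eq:LambdaB}, the value of ${\cal J}^\vee_{\sigma\rho}$ with $\sigma$ on the right side is $e^{-i\pi k_\sigma\cdot(2\ell+k_\rho-k_n)}$ times its value with $\sigma$ on the left side.
Using $k_n=-k_\sigma-k_\rho$, we obtain
\begin{equation}
I_{1,n} = \Big(\frac i2\Big)^{\!n-1}\!\!\int\!d^D\ell\sum_{\sigma,\rho}(-1)^{|\rho|}\,
e^{-i\pi k_\sigma\cdot(2\ell+2k_\rho+k_\sigma)}\,Y(\sigma|\rho|\emptyset)\,Y^\vee(\emptyset|\sigma|\rho) .
\label{eq:TorusDC}
\end{equation}
The sum runs over the $n!$ pairs of words for which $\sigma\rho$ is a permutation of $1,\dots,n-1$.

\subsection{Reduction to the cylinder}
\label{sec:Cylinder}

We now assume that no nonempty subset of $k_1,\dots,k_{n-1}$ sums to zero.
The relations between branches used below are statements about monodromy operators, so they also hold for $\Phi_{\rm reg}$.

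\paragraph{Monodromy relation.}
In $Y(\alpha|\rho j|\beta)$, the branch ${\cal J}_{\alpha\rho j\beta}$ remains continuous when $z_j$ ranges over all of $\Pi$.
By Stokes' theorem, the integral of $z_j$ over the left side equals the sum of those over the bottom and right sides, minus the one over the top side.

On the right side, \eqns{eq:LambdaB}{eq:LambdaC} give $Y(\alpha|j\rho|\beta)$ times $e^{i\pi k_j\cdot(2\ell+k_\beta-k_\alpha-k_n)}$.
On the bottom side, \eqn{eq:LambdaA} gives $e^{i\pi s_{ij}}$ for each $i\in\alpha$ to the right of $z_j$, and $e^{-i\pi s_{ij}}$ for each $i\in\rho$.
On the top side, it gives $e^{i\pi s_{ij}}$ for each $i\in\beta$ to the left of $z_j$.
With momentum conservation and $k_j^2=0$, we find
\begin{subequations}
\label{eq:Monodromy}
\begin{align}
Y(\alpha|\rho j|\beta) &= e^{i\pi k_j\cdot(2\ell+2k_\beta+k_{\rho j})}\,Y(\alpha|j\rho|\beta)+R(\alpha|\rho j|\beta) , \label{eq:Rotate}\\
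R(\alpha|\rho j|\beta) &:= \!\sum_{\alpha=\alpha_1\alpha_2}\!\!e^{i\pi k_j\cdot(k_{\alpha_2}-k_\rho)}\,Y(\alpha_1j\alpha_2|\rho|\beta)
-\!\sum_{\beta=\beta_1\beta_2}\!\!e^{i\pi k_j\cdot k_{\beta_1}}Y(\alpha|\rho|\beta_1j\beta_2) .
\end{align}
\end{subequations}
For empty $\rho$, this is the known one-loop monodromy relation~\cite{TourkineVanhove,HoheneggerStieberger}, including the bulk term discussed in~\cite{CMT}.

\paragraph{Removing the $\mathfrak B$-cycle.}
The first term in \eqn{eq:Rotate} rotates the middle word cyclically.
After a full rotation the original integral reappears, and we can solve for it:
\begin{equation}
Y(\alpha|\rho|\beta) = \frac1{1-e^{i\pi k_\rho\cdot P}}\sum_{\substack{\rho=\rho_1\rho_2\\\rho_1\neq\emptyset}}\!e^{i\pi k_{\rho_2}\cdot P}\,R(\alpha|\rho_2\rho_1|\beta) ,
\qquad P := 2\ell+2k_\beta+k_\rho .
\label{eq:Solved}
\end{equation}
Every integral on the right has one puncture fewer on the left side of $\Pi$.
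After $|\rho|$ steps, only integrals $Y(\alpha|\emptyset|\beta)$ remain.

In these, we write $z_i=x_i+\tau$ for $i\in\beta$ and $z_j=x_j$ otherwise.
By \eqn{eq:LambdaD}, we have $\lambda(z_i-z_j)=\lambda(x_j-x_i)-i\pi\tau+2\pi i(x_j-x_i)$.
The last two terms, weighted by $s_{ij}$ and summed, combine with the exponential in ${\cal J}_w$ into the shift $\ell\to\ell+k_\beta$.
The same shift occurs in $\omega$ by \eqn{eq:HomologyInvariance}.
Splitting the domain into shuffles and using \eqn{eq:LambdaA}, we get
\begin{equation}
Y(\alpha|\emptyset|\beta) = \sum_{w\in\alpha\shuffle\beta}\exp\Big(i\pi\!\!\sum_{\substack{j\prec i\\i\in\beta,\,j\notin\beta}}\!\!s_{ij}\Big)\,Z_w(\ell+k_\beta) ,
\label{eq:Shuffle}
\end{equation}
where $\prec$ refers to $nw$.
The integrals $Y^\vee$ obey the same relations with all phases inverted.

\paragraph{One-loop KLT relation.}
Substituting \eqns{eq:Solved}{eq:Shuffle} into \eqn{eq:TorusDC} gives
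\begin{equation}
\boxed{~I_{1,n} = \int\!d^D\ell\sum_{w,w'}\sum_{K\subseteq K'}Z_w(\ell+k_K)\;{\cal K}^{K,K'}_{w|w'}(\ell)\;Z^\vee_{w'}(\ell+k_{K'}) ,~}
\label{eq:CylinderKLT}
\end{equation}
where $w,w'$ are permutations and $K,K'$ are subsets of $\{1,\dots,n-1\}$.
The kernel ${\cal K}$ is fixed by this finite substitution.
It is a rational function of $e^{i\pi s_{ij}}$ and $e^{2\pi i\ell\cdot k_j}$ and does not depend on $\tau$.
Up to phases, its denominators are products of
\begin{equation}
\sin\Big(\frac\pi2\big[(\ell+k_\beta+k_\rho)^2-(\ell+k_\beta)^2\big]\Big) .
\label{eq:Denominators}
\end{equation}
They vanish on a set of measure zero.
Their poles cancel in the sum, because it equals the integrand of \eqn{eq:TorusDC}, which is entire in $\ell$.
The sum must therefore be performed before the loop integration.

\paragraph{Restoring the polylogarithms.}
The domain of $Y(\alpha|\rho|\beta)$ lies in the closure of a convex subset of ${\cal M}$.
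In this subset, $\alpha$ is on the bottom side, $\rho$ and $\beta$ are inside $\Pi$ with $\beta$ above $\rho$, and each word is ordered horizontally.
We fix one branch of $L$ on each such subset.

The contour deformations are unchanged, and each comparison of branches now produces a factor $M_c^L=1+\dots$ next to the phase.
It acts on $Y$ from the right, while its inverse acts on $Y^\vee$ from the left.
The denominator in \eqn{eq:Solved} becomes $1-e^{i\pi k_\rho\cdot P}M^L_c$.
This is invertible in ${\cal R}$ whenever its degree-zero part is nonzero.
Hence \eqn{eq:CylinderKLT} holds for the full generating functions, with an ${\cal R}$-valued kernel.
At each degree, its denominators are powers of the sines~\eqref{eq:Denominators}, and it depends on $\tau$ only through the $M_c^L$.

\paragraph{An example with an insertion.}
The bilinear relation of \sec{sec:Parallelogram} can be checked by hand for $n=3$, $k_j=0$, $\omega=\psi=1$ and $\tau=it$.
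The loop integral is then an overall constant, which we drop.
We insert the Green function $G(z_1,z_2)$, normalized to integrate to zero, which amounts to dividing $\theta_1$ by the Dedekind function in $\lambda$.
If $z$ and $z'$ are the left- and right-moving separations of the two punctures, the insertion splits as
\begin{equation}
-\lambda(z)-\overline{\lambda(z')}-\frac{\pi}{2t}\,(z-\bar z')^2 .
\end{equation}
The mean value of $\lambda$ is $-\pi t/6$ for two punctures on a horizontal side and $\pi(t-1/t)/6$ for two on a vertical side.
For one puncture on each it is $\pi t/3+i\pi$.

Each of the four terms in which $\sigma$ or $\rho$ is empty has signed volume $-t^2/2$, and each of the two mixed terms has signed volume $-t^2$.
Their values are, respectively,
\begin{subequations}
\begin{align}
-\frac{t^2}2\bigg[\frac{\pi t}6-\frac\pi6\Big(t-\frac1t\Big)-\frac{\pi}{2t}\,\frac{1-t^2}6\bigg] &= -\frac{\pi t(1+t^2)}{24} , \\
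-t^2\bigg[{-}\frac{2\pi t}3-\frac\pi{2t}\,\frac{1-7t^2}6\bigg] &= \frac{\pi t(1+t^2)}{12} .
\end{align}
\end{subequations}
The six terms add up to zero, as they should.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and discussion}
\label{sec:outro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have extended the building-block double copy of~\cite{ANS,KOZ,NPST,TaoZhang} from the sphere to surfaces of any genus.
The extension rests on two observations:
\begin{itemize}
\item for cycles on dual graphs, the kernel is a sum of braids and needs no inversion, so it survives the resonances of on-shell kinematics;
\item loop-momentum shifts are noncommutative monodromies, and the loop integral is an invariant product for them.
\end{itemize}
The resulting relation~\eqref{eq:LoopDC} covers every single-valued polylogarithm insertion.
At one loop, it takes the form~\eqref{eq:CylinderKLT}, which involves only planar open-string integrals.

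Several questions remain open.
We have not factorized the integral over the complex structure.
For $g\geq2$, our cycles are not all boundaries of an open-string worldsheet, and we have no analogue of \sec{sec:Cylinder}.
Correlators that violate \eqn{eq:PoleCondition} need a separate treatment of tadpoles and external-leg corrections.
It also remains to be determined which insertions describe actual loop amplitudes in AdS.

Finally, the arguments of the sines~\eqref{eq:Denominators} are differences of inverse loop propagators.
Such differences also appear in the one-loop KLT formula of field theory~\cite{HeSchlotterer}.
It would be interesting to see whether that formula is a limit of \eqn{eq:CylinderKLT}, and how our kernel is related to the inverse KLT integrand of~\cite{BKNT}.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularization of twisted forms}
\label{app:Reg}
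%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove the statements of \sec{sec:Pairings}.
The argument adapts the usual passage to compactly supported forms~\cite{ChoMatsumoto} to the alternative~\eqref{eq:Admissible}.

\paragraph{Local exactness.}
Take a small polydisc centered at a point of ${\cal D}$, and a component ${\cal D}_K$ through that point.
Let $\phi_v$ be the map $u_K\mapsto e^vu_K$, lifted to the cover.
Depending on which option holds in \eqn{eq:Admissible}, we define
\begin{equation}
h\alpha := \int_0^{2\pi}\!\!d\theta\;\phi_{i\theta}^*\big(\iota_{\partial/\partial\arg u_K}\alpha\big)\,(M_K-1)^{-1}
\quad\text{or}\quad
h\alpha := \int_{-\infty}^0\!\!dv\;\phi_v^*\big(\iota_{\partial/\partial\log|u_K|}\alpha\big) .
\end{equation}
Both flows are translations in the logarithmic coordinates.
The second integral converges with all its derivatives because $a_K>0$.
So $h$ preserves the order of a form.
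It also preserves \eqn{eq:Twisted}, since the local fundamental group is abelian.
Cartan's formula gives $dh+hd=1$ in both cases.

\paragraph{Existence and uniqueness.}
The germs along ${\cal D}$ of forms of order $a$ thus form a bounded exact complex of sheaves on ${\cal D}$.
These sheaves are fine, because multiplication by smooth functions on $\overline{\cal M}$ preserves the order.
The complex of global sections is therefore exact too.
In other words, a form of order $a$ that is closed near ${\cal D}$ has a primitive of order $a$ near ${\cal D}$, or vanishes there if it is a function.
Multiplying the primitive of $\Phi$ by a cutoff gives \eqn{eq:Reg}.

Two regularizations differ by $d\zeta$, where $\zeta$ has order $a$ and is closed near ${\cal D}$.
By the same argument, $\zeta$ can be made compactly supported without changing $d\zeta$.
The choice of $a$ is immaterial, since the minimum of two admissible orders is admissible.
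If all $M_K-1$ are invertible, the first homotopy applies to arbitrary smooth forms, which gives $H_{\rm c}^p\cong H^p$.
Holomorphic dependence on the kinematics follows by applying the construction to the Fr\'echet space of $V$-valued holomorphic functions on a small kinematic neighborhood.

\paragraph{Convergent integrals.}
Choose cutoffs $\chi_\epsilon=\prod_K\chi(\|u_K\|/\epsilon)$, where $\|u_K\|$ is the norm of a defining section of ${\cal D}_K$, and $\chi$ vanishes near $0$ and equals $1$ beyond $1$.
In logarithmic coordinates, the components of $d\chi_\epsilon$ are uniformly bounded and tend to zero pointwise.

Suppose that $\Phi$ and $\Psi$ have orders $a$ and $b$ with all $a_K+b_K>0$.
Then $\Phi\wedge\Psi-\Phi_{\rm reg}\wedge\Psi_{\rm reg}=d\kappa$, where $\kappa$ has order $a+b$.
By dominated convergence,
\begin{equation}
\int\!d\kappa = \lim_{\epsilon\to0}\int\!\chi_\epsilon\,d\kappa = -\lim_{\epsilon\to0}\int\!d\chi_\epsilon\wedge\kappa = 0 .
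\label{eq:Cutoff}
\end{equation}

The same argument gives $\int_C\Phi=\int_C\Phi_{\rm reg}$ if $a_K>0$ for all divisors that meet the closure of $C$.
To justify dominated convergence here, note that our cycles are subanalytic in $\overline{\cal M}$.
In each chart, the projection of $C$ to any $m$ of the real polar coordinates has a uniformly bounded number of preimages outside a null set~\cite{DriesMiller}.
The required bound then follows from $\int_0^1\varrho^{\,a_K}d\varrho/\varrho<\infty$.

\paragraph{Auxiliary points.}
Let $\Phi_0$ and $\Psi_0$ be regularizations of the forms of \sec{sec:BB} before auxiliary points are added, and let $\Phi_{\rm reg}=\Phi-d\zeta$ be a regularization afterwards.
Then
\begin{equation}
\int\!\Phi_{\rm reg}\wedge\Psi_{\rm reg} = \int\!\Phi_{\rm reg}\wedge\Psi_0 = \int\!\Phi\wedge\Psi_0 = \int\!\Phi_0\wedge\Psi_0 .
\end{equation}
The first and last steps are Stokes' theorem with compact support.
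For the middle step, note that the support of $\Psi_0$ only meets divisors on which a single puncture reaches an auxiliary point.
There $\zeta\wedge\Psi_0$ has positive order, so \eqn{eq:Cutoff} applies.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completeness of the single-valued generating function}
\label{app:Complete}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a \emph{polylogarithm} we mean a multivalued holomorphic function of $n$ distinct points on $\Sigma$ that is annihilated by a power of the augmentation ideal of the pure braid group, and whose branches grow at most like powers of logarithms at the diagonals.
By a \emph{coefficient} of a series we mean the value of a continuous linear functional on it.
The coefficients of $L\in{\cal R}/{\cal B}$ are polylogarithms.
Hence every coefficient of ${\cal L}$ is a single-valued function of the form
\begin{equation}
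F = \sum_{a=1}^k f_a\,\tilde f_a ,
\label{eq:FiniteSum}
\end{equation}
where the $f_a$ are polylogarithms and the $\tilde f_a$ are conjugates of polylogarithms.
We claim that, conversely, every single-valued function of this form is a coefficient of ${\cal L}$.

Take $k$ minimal, so that the entries of the row $f=(f_a)$ are linearly independent, as are those of the column $\tilde f=(\tilde f_a)$.
By the identity theorem, $c^*F=F$ remains true when $z$ and $\bar z$ are treated as independent.
It follows that $c^*f=fU_c$ and $c^*\tilde f=U_c^{-1}\tilde f$ for constant matrices $U_c$.
This representation kills a power of the augmentation ideal.
By the second property in \sec{sec:Polylogs}, there is a continuous algebra homomorphism $\varphi$ from ${\cal R}$ to $k\times k$ matrices with $\varphi(M_c^L)=U_c$.
In a suitable basis, it maps all elements of positive degree to strictly triangular matrices.

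Using $L$ before taking the quotient, consider the row vector
\begin{equation}
v := f\,\varphi(L)^{-1} \qquad\Rightarrow\qquad c^*v = v\,\varphi(\mu_c)^{-1} .
\end{equation}
It has no monodromy around the diagonals and grows at most like a power of a logarithm, so it extends holomorphically across them.
We show by induction that its components are constant.
If the preceding components are constant, triangularity implies that the next one changes only by constants under deck transformations.
Its differential is then a holomorphic one-form on $\Sigma^n$.
The $\mathfrak A$-periods of this form vanish, because $\mu=1$ on $\mathfrak A$-cycles, and so the form is zero.

Thus $v$ is constant and is fixed by every $\varphi(\mu_c)$.
Taking logarithms gives $v\,\varphi(b_{jI})=0$.
In the same way, $\tilde v:=\varphi(L^\vee)^{-1}\tilde f$ is constant and $\varphi(b_{jI}^\vee)\,\tilde v=0$.
The functional $x\mapsto v\,\varphi(x)\,\tilde v$ therefore vanishes on ${\cal B}+{\cal B}^\vee$.
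Its value on ${\cal L}$ is $f\tilde f=F$, which proves the claim.

\end{document}
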